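\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator*{\argmin}{argmin}

\title{A PTAS for Low Rank Approximation\\in the Earth Mover's Distance}
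\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider rank-$k$ approximation of an $n\times d$ matrix whose columns are histograms on a finite metric space, where the error is the sum over the columns of the earth mover's distance (EMD). We give the first polynomial time approximation scheme for every fixed $k$. It works for every ground metric, returns a matrix of rank at most $k$, and obtains a $(1+\eps)$-approximation in $d^{O(k)}n^{\poly(k/\eps)}$ time. The factors previously available were $\poly(k)\log^2 n$ on the planar grid, and $k+1$ through column selection. We also show that the form of this running time is necessary: under the Exponential Time Hypothesis, the exponent must grow polynomially in $1/\eps$, already for $k=1$.

We then give the first approximation guarantee for nonnegative matrix factorization in the EMD, with a $1+\eps$ factor and an inverse polynomial additive error. Our rank-$k$ algorithm extends to the trace norm and to uniformly convex norms on the columns. Finally, we show that it cannot extend to all norms: for a norm given by an oracle, beating the factor $2$ takes exponentially many queries, again for $k=1$.
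\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Low rank approximation summarizes the $d$ columns of a matrix $A\in\R^{n\times d}$ by $k$ basis vectors. One looks for $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$ such that each column $A_j$ is close to $UV_j$. In many applications the columns are histograms, and the $n$ bins have a geometry of their own: they are pixels, colors, or words. Entrywise error measures ignore this geometry. They charge the same amount for moving mass to an adjacent bin as for moving it across the image.

The standard remedy is the earth mover's distance \cite{rtg00}, also called the $1$-Wasserstein distance. Let $\dist$ be a metric on $\{0,1,\ldots,n\}$, where $0$ is a distinguished point at which mass may be created or destroyed. Let $\be_1,\ldots,\be_n$ be the standard basis of $\R^n$, and let $\be_0=0$. For $x\in\R^n$, define
\begin{equation}\label{eq:emd}
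\|x\|_{\EMD}=\min\Big\{\sum_{a<b}\dist(a,b)\,|\phi_{ab}|\ :\ x=\sum_{a<b}\phi_{ab}(\be_a-\be_b)\Big\}.
\end{equation}
If all bins are at the same large distance from $0$, then $\|x-y\|_{\EMD}$ is the usual transportation cost when $x$ and $y$ have equal mass, and otherwise it includes a fixed price for each unit of unmatched mass. The \emph{EMD low rank approximation} problem is to minimize
$$\cost(U,V)=\sum_{j=1}^d\|A_j-UV_j\|_{\EMD}.$$
We write $\OPT$ for the minimum. The star metric gives entrywise $\ell_1$ low rank approximation, so the problem is NP-hard even for $k=1$ \cite{gv18}.

Factorization under this error measure was proposed by Sandler and Lindenbaum \cite{sl11}, who applied it to texture classification, face recognition and segmentation. Their algorithm and later smoothed versions of it \cite{rcp16,zhang21} alternate between the two factors, and are not known to approximate the optimum. The first provable algorithm is due to Song, Woodruff and Zhong \cite{swz17}. For the planar grid, they embed the EMD into $\ell_1$ and obtain a $\poly(k)\log^2n$-approximation in polynomial time. For any ground metric, the maximum volume argument of Chierichetti et al.\ \cite{cgklpw17} gives a $(k+1)$-approximation after trying all sets of $k$ columns. To our knowledge, nothing better is known.

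Much more is known for simpler norms. For fixed $k$, there are $(1+\eps)$-approximations for the sum of Euclidean distances \cite{sv12,cw15}, for entrywise $\ell_p$ error with $p<2$ \cite{bbbklw19,mw21}, and for entrywise $\ell_p$ error with $p$ even \cite{abh26}. These rely, respectively, on Euclidean geometry, on $p$-stable sketches, and on expanding the objective as a polynomial. Passing through $\ell_1$ cannot preserve a $1+\eps$ factor, since even the planar EMD needs distortion $\Omega(\sqrt{\log n})$ to embed there \cite{ns07}. This leaves the following question.

\begin{center}
{\it {\bf Question 1:} Does EMD low rank approximation have a PTAS for fixed $k$?\\ If so, how must the running time depend on $\eps$?}
\end{center}

In the formulation of \cite{sl11}, the factors are also required to be nonnegative, so that the basis vectors are themselves histograms. The authors of \cite{swz17} point out that their algorithm does not provide this. Provable algorithms for nonnegative factorization, such as those of \cite{agkm12}, treat exact factorizations, entrywise error, or separable inputs.

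\begin{center}
{\it {\bf Question 2:} Can nonnegative matrix factorization in the EMD\\ be provably approximated on arbitrary inputs?}
\end{center}

\subsection{Our Results}

We assume throughout that $n,d\ge2$, $1\le k\le d$ and $\eps\in(0,1)$. The matrix and the metric have rational entries, and $\mathsf{L}$ denotes the bit length of the input.

\subsubsection{EMD Low Rank Approximation}

We answer both parts of Question 1. Table \ref{table:results} compares our algorithms with earlier ones.

\begin{theorem}[PTAS for the EMD]\label{thm:emd}
For every ground metric, there is a randomized algorithm which, with probability at least $0.9$, returns $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$ with $\cost(U,V)\le(1+\eps)\OPT$. The metric is part of the input, and the running time is
$$d^{O(k)}\cdot n^{O(k^6\eps^{-2}\log(2k/\eps))}\cdot\poly(\mathsf{L}).$$
\end{theorem}

\begin{theorem}[The Exponent Must Be Polynomial in $1/\eps$]\label{thm:hard}
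Let $k=1$ and let $f$ be any computable function. Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no $(1+\eps)$-approximation with running time $f(1/\eps)\,\poly(n+d)$. Under the Exponential Time Hypothesis (ETH), there is none with running time $f(1/\eps)(n+d)^{o(\eps^{-1/6})}$. This holds even if $A$ has entries in $\{0,1\}$ and all nonzero distances lie in $[1,2]$.
\end{theorem}

As usual, the same conclusions hold for randomized algorithms under the randomized versions of the two assumptions. We do not determine the exact power of $1/\eps$ in the exponent.

\begin{table}[h]
\centering
\begin{tabular}{|c c c c c|}
\hline
Paper & Ground Metric & Error & Time & Nonnegative\\
\hline
\cite{sl11,rcp16} & any & no guarantee & iterative & yes\\
\cite{swz17} & planar grid & $\poly(k)\log^2n\cdot\OPT$ & $\poly(nd)$ & no\\
\cite{cgklpw17} & any & $(k+1)\OPT$ & $d^k\poly(nd)$ & no\\
\hline
Theorem \ref{thm:emd} & any & $(1+\eps)\OPT$ & $d^{O(k)}n^{\poly(k/\eps)}$ & no\\
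Theorem \ref{thm:nmf} & any & $(1+\eps)\OPT+1/\poly(nd)$ & $(nd)^{\poly(k/\eps)}$ & yes\\
\hline
\end{tabular}
\caption{Algorithms for rank-$k$ approximation in the EMD, omitting factors of $\poly(\mathsf{L})$. The result of \cite{cgklpw17} is stated for entrywise $\ell_p$ error, but its proof applies to any norm (see Lemma \ref{lem:anchors}). In the last row, the columns have mass $1$ and the metric has diameter $1$.}
\label{table:results}
\end{table}

\subsubsection{Nonnegative Factorization in the EMD}

Call a matrix \emph{stochastic} if each of its columns is a probability vector. For Question 2, we look for $k$ distributions whose mixtures are close to the input distributions.

\begin{theorem}[Nonnegative Factorization]\label{thm:nmf}
Let $A$ be stochastic, let the bins carry a metric of diameter at most $1$, and measure the error by the usual EMD. Let $\OPT_+$ be the least cost of a stochastic pair $U\in\R^{n\times k}$, $V\in\R^{k\times d}$. For any $\eta\in(0,1)$, there is a randomized algorithm which, with probability at least $0.9$, returns a stochastic pair of cost at most $(1+\eps)\OPT_++\eta d$. Its running time is that of Theorem \ref{thm:emd} multiplied by $(2k/\eta)^{O(k^2)}$.
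\end{theorem}

The additive term can thus be made any inverse polynomial. We do not know how to remove it.

\subsubsection{Other Norms}

We use only one property of the EMD. It can be stated for any norm $\|\cdot\|$ on $\R^n$, for which $\cost$ and $\OPT$ are defined in the same way.

\begin{definition}[Regularizer]\label{def:reg}
Let $q\ge2$ and $D\ge1$. A \emph{$(q,D)$-regularizer} for $\|\cdot\|$ is a convex function $R$ from the unit ball to $[0,D]$ such that, for all $x,x'$ in the unit ball,
$$R\Big(\frac{x+x'}2\Big)\le\frac{R(x)+R(x')}2-\|x-x'\|^q.$$
\end{definition}

\begin{theorem}[Norms with a Regularizer]\label{thm:general}
If $\|\cdot\|$ has a $(q,D)$-regularizer, then a $(1+\eps)$-approximation of rank at most $k$ can be found with probability at least $0.9$ by solving $d^{O(k)}\exp\big(D\,(2k/\eps)^{O(q)}\big)$ convex programs.
\end{theorem}

The EMD has a $(2,O(\log n))$-regularizer. So does every norm whose unit ball has $\poly(n)$ vertices, and so does the trace norm, when each column represents a matrix. For the $\ell_p$ and Schatten-$p$ norms with $1<p<\infty$, both $q$ and $D$ depend only on $p$, and then the exponent of the polynomial does not depend on $\eps$. Some assumption on the norm is necessary.

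\begin{theorem}[No Approximation Scheme for Black-Box Norms]\label{thm:oracle}
Let $k=1$ and $n=d\ge256/\eps^2$. Suppose a randomized algorithm evaluates the norm at no more than $Q$ points and, for every norm, returns a $(2-\eps)$-approximation with probability at least $1/2$. Then $Q\ge\frac14e^{\eps^2n/128}-n$.
\end{theorem}

\subsection{Our Techniques}

\subsubsection{The Approximation Scheme}

\paragraph{Guessing Coefficients on a Sample.}
Let $U^*,V^*$ be optimal. The schemes for $\ell_1$ error \cite{bbbklw19,mw21} guess a sketch of $U^*$, which requires an accurate linear sketch for the norm. We do not reduce the dimension of the columns at all. Instead we sample $T$ columns, guess their coefficient vectors $V^*_j$, and fit a left factor to the sample by convex programming. This is exhaustive sampling in the sense of \cite{akk99}. The fitted factor must be good on the columns that we did not sample, and the total number of guesses must be polynomial.

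\paragraph{Fitting the Left Factor from $O(\log n)$ Columns.}
The left factor has $nk$ parameters, and uniform convergence fails for general convex losses in high dimension \cite{ssss10}. We therefore add a regularizer, which makes the fitted factor insensitive to replacing one sampled column. A sampled column and a fresh column are exchangeable, so they then have nearly the same expected error. This is the stability argument of \cite{be02,ssss10}. The unit ball of the EMD is a linear image of an $\ell_1$ ball of dimension $O(n^2)$, and as a result $T=\poly(k/\eps)\log n$ samples suffice, \emph{provided} that the unknown lies in a ball whose radius is on the scale of the error.

\paragraph{A Constant Number of Guesses per Column.}
With $\log n$ samples, we can afford only a constant number of guesses for each one. However, $A$ may be exponentially larger than $\OPT$. In \cite{mw21}, guesses of constant precision are made possible by first subtracting a crude approximation from $A$, which raises the output rank to $3k$. We also guess relative to a crude solution, but we use a change of variables which preserves the rank. By the maximum volume argument, $U^*$ can be written as $P-Z$, where $P$ consists of at most $k$ rescaled columns of $A$ and the columns of $Z$ have norm at most $1$. We guess $P$. The cost of column $j$ with coefficient vector $y$ is then $\|A_j-Py+Zy\|$, which is at most
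$$h_j(y)=\|A_j-Py\|+\|y\|_1$$
whatever $Z$ is. We can minimize $h_j$. We show that its minimum is at most $O(k)$ times the optimal error of column $j$, up to a small floor, so it can serve as a sampling weight. Moreover, either the minimizer is already as good as the optimal coefficient vector, or the latter lies in a known ball around it. This ball has a sufficiently fine net of size $(2k/\eps)^{O(k)}$.

\paragraph{Nonnegativity.}
The change of variables is affine in each factor. Hence convex constraints on $U$ and on the $V_j$ remain convex. The only loss is that we can no longer choose the basis of $\R^k$, so we also guess the coefficient vectors of the columns in $P$.

\subsubsection{The Lower Bounds}

For Theorem \ref{thm:hard} we reduce from Multicolored Clique. The left factor is read as a distribution on the edges of a graph. Each column bans a pseudorandom set of vertices, and it benefits from the left factor only if almost no mass lies on edges touching that set. The benefit grows with the number of pairs of colors used. A clique uses every pair while exposing the fewest vertices to the ban. For Theorem \ref{thm:oracle} we add hidden vertices to the unit ball, as in oracle lower bounds for convex bodies \cite{bf87}.

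\subsection{Paper Outline}

Section \ref{sec:ptas} proves Theorems \ref{thm:general} and \ref{thm:emd}, and Section \ref{sec:nmf} proves Theorem \ref{thm:nmf}. The two lower bounds are in Appendices \ref{app:hard} and \ref{app:oracle}.

\section{$(1+\eps)$-Approximation with Rank $k$ via Guessing and Stability}\label{sec:ptas}

\subsection{Preliminaries: Notation, Regularizers and Stability}

We write $M_j$ for the $j^{th}$ column of a matrix $M$, and $M_J$ for the submatrix with columns in $J$. The symbol $\|\cdot\|$ denotes the norm on $\R^n$ that defines the cost. A \emph{solution} is a pair $(U,V)$ with $U\in\calU$ and $V_j\in\calV$ for all $j$. In the \emph{unconstrained setting}, $\calU=\R^{n\times k}$ and $\calV=\R^k$. In the \emph{stochastic setting}, $\calU$ is the set of stochastic $n\times k$ matrices and $\calV$ is the probability simplex in $\R^k$. Subsections \ref{sub:anchors} and \ref{sub:refine} apply to both.

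\begin{lemma}[Uniform Convexity - See \cite{bcl94}]\label{lem:bcl}
For the $\ell_p$ norm and for the Schatten-$p$ norm,
\begin{align*}
\Big\|\frac{x+x'}2\Big\|_p^2+(p-1)\Big\|\frac{x-x'}2\Big\|_p^2&\le\frac{\|x\|_p^2+\|x'\|_p^2}2&&\text{if }1<p\le2,\\
\Big\|\frac{x+x'}2\Big\|_p^p+\Big\|\frac{x-x'}2\Big\|_p^p&\le\frac{\|x\|_p^p+\|x'\|_p^p}2&&\text{if }2\le p<\infty.
\end{align*}
\end{lemma}

Thus $\frac4{p-1}\|x\|_p^2$ and $2^p\|x\|_p^p$ are regularizers in the two ranges. The next lemma uses the standard device of replacing $\ell_1$ by a nearby $\ell_p$.

\begin{lemma}[A Regularizer for the EMD]\label{lem:reg}
Suppose $\|x\|=\min\{\|\xi\|_1:H\xi=x\}$ for some $H\in\R^{n\times N}$. Let $\ell=\max(2,\lceil\ln N\rceil)$, $p=\ell/(\ell-1)$ and $\psi(\xi)=30\ell\|\xi\|_p^2$. Then
$$R(x)=\min\{\psi(\xi):H\xi=x,\ \|\xi\|_1\le1\}$$
is a $(2,30\ell)$-regularizer. In particular, the EMD has a $(2,O(\log n))$-regularizer.
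\end{lemma}

\begin{proof}
By H\"older's inequality, $\|\xi\|_p\le\|\xi\|_1\le N^{1/\ell}\|\xi\|_p\le e\|\xi\|_p$. Hence $0\le R\le30\ell$ on the unit ball, and $R$ is convex as a partial minimum of a convex function. Let $\xi,\xi'$ attain $R(x),R(x')$. By Lemma \ref{lem:bcl}, and since $p-1\ge1/\ell$ and $30\ge4e^2$,
$$\frac{\psi(\xi)+\psi(\xi')}2-\psi\Big(\frac{\xi+\xi'}2\Big)\ge\frac{30}4\|\xi-\xi'\|_p^2\ge\|\xi-\xi'\|_1^2\ge\|x-x'\|^2.$$
The vector $(\xi+\xi')/2$ is feasible for $(x+x')/2$, which gives the required inequality. For the EMD, by \eqref{eq:emd} we may let $H$ have the $\binom{n+1}2$ columns $(\be_a-\be_b)/\dist(a,b)$.
\end{proof}

\begin{remark}
The same calculation with singular values shows that $30\ell$ times the squared Schatten-$p$ norm is a $(2,30\ell)$-regularizer for the trace norm on $N\times N$ matrices.
\end{remark}

The following lemma is known in various forms \cite{be02,ssss10}; see \cite{vmr24} for uniformly convex regularizers and approximate minimizers. We prove the version that we need.

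\begin{lemma}[Regularized Minimizers Generalize]\label{lem:stable}
Let $\calK$ be a convex set in a vector space with a seminorm $|\cdot|$, and let $q\ge2$. Suppose $\Phi:\calK\to[0,M]$ satisfies $\Phi(\frac{U+U'}2)\le\frac{\Phi(U)+\Phi(U')}2-|U-U'|^q$. Let $f_1,\ldots,f_d:\calK\to[0,\infty)$ be convex and $L$-Lipschitz for $|\cdot|$, let $\mu$ be a distribution on $[d]$, and let $F=\E_{j\sim\mu}f_j$. Let $\delta>0$ and $T\ge M(L/\delta)^q$. For each $S=(i_1,\ldots,i_T)\in[d]^T$, fix a point $U_S\in\calK$ which minimizes
$$g_S(U)=\frac1T\sum_{s=1}^Tf_{i_s}(U)+\frac\delta M\Phi(U)$$
up to an additive error of $\delta/(2T)$. Then $\E_{S\sim\mu^T}F(U_S)\le F(U^*)+3\delta$ for every $U^*\in\calK$.
\end{lemma}

\begin{proof}
Let $\lambda=\delta/M$, $\beta=\delta/(2T)$ and $\theta=\delta/L$. The assumption on $T$ says that $\delta/T\le\lambda\theta^q$. Suppose $S$ and $S'$ differ in at most one position, and let $\Delta=|U_S-U_{S'}|$. Comparing $U_S$ with the midpoint of $U_S$ and $U_{S'}$ gives
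$$g_S(U_S)-\beta\le\frac{g_S(U_S)+g_S(U_{S'})}2-\lambda\Delta^q.$$
That is, $g_S(U_{S'})-g_S(U_S)\ge2\lambda\Delta^q-2\beta$. Add this to the same inequality with $S$ and $S'$ exchanged. Since $g_S-g_{S'}$ is $(2L/T)$-Lipschitz,
$$4\lambda\Delta^q\le4\beta+\frac{2L\Delta}T=\frac{2\delta}T\Big(1+\frac\Delta\theta\Big)\le2\lambda\theta^q+2\lambda\theta^{q-1}\Delta.$$
This forces $\Delta\le\theta$. Therefore $|f_j(U_S)-f_j(U_{S'})|\le\delta$ for all $j$.

Now let $S\sim\mu^T$, and obtain $S'$ by resampling position $s$. Then $S'\sim\mu^T$ and $S'$ is independent of $i_s$, so
$$\E F(U_S)=\E f_{i_s}(U_{S'})\le\E f_{i_s}(U_S)+\delta.$$
Averaging over $s$ and using $\Phi\ge0$, we get $\E F(U_S)\le\E g_S(U_S)+\delta\le\E g_S(U^*)+\beta+\delta\le F(U^*)+3\delta$.
\end{proof}

Finally, we need nets for $k$-dimensional norms which may be very poorly conditioned.

\begin{lemma}[Nets from Barycentric Spanners]\label{lem:net}
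Let $\nu$ be a norm on $\R^r$ with $r\le k$, and let $\delta\in(0,1]$. Using $\poly(k)$ linear optimizations over the unit ball of $\nu$, we can construct a set $\calN$ of size at most $(24k^2/\delta+1)^k$ such that every $x$ with $\nu(x)\le6k$ has some $x'\in\calN$ with $\nu(x-x')\le\delta$.
\end{lemma}

\begin{proof}
With this many optimizations, the algorithm of Awerbuch and Kleinberg \cite{ak08} finds a $2$-approximate barycentric spanner of the unit ball. This is a list $b_1,\ldots,b_r$ of points in the ball such that every point of the ball equals $\sum_tc_tb_t$ with all $|c_t|\le2$. Let $\calN$ consist of the sums $\sum_tc_tb_t$ in which each $c_t$ is a multiple of $\delta/k$ in $[-12k,12k]$. Given $x$, round its coefficients towards zero.
\end{proof}

\subsection{A Change of Variables from $k$ Anchor Columns}\label{sub:anchors}

Fix a number $\tau>0$ and a reference solution $(U^*,V^*)$ with $V^*\ne0$. Write
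$$E=A-U^*V^*,\qquad C^*=\cost(U^*,V^*),\qquad w_j=\|E_j\|+\tau.$$

\begin{definition}[Valid Guess]\label{def:valid}
A \emph{guess} is a pair $P\in\R^{n\times r}$, $B\in\R^{k\times r}$ with $1\le r\le k$. Given a guess, define
$$Z(U)=P-UB,\qquad\calK=\{U\in\calU:\|Z(U)_t\|\le1\ \ \forall t\in[r]\},\qquad\calY=\{y\in\R^r:By\in\calV\}.$$
The guess is \emph{valid} if $U^*\in\calK$, and for each $j\in[d]$ there is $y_j^*\in\R^r$ with $By_j^*=V_j^*$ and $\|y_j^*\|_\infty\le2w_j$.
\end{definition}

The sets $\calK$ and $\calY$ are closed and convex. Valid guesses come from the rescaled maximum volume argument of \cite{cgklpw17}.

\begin{lemma}[Existence of Anchor Columns]\label{lem:anchors}
Let $r$ be the rank of $V^*$. There is $J=(j_1,\ldots,j_r)$ such that $V_J^*$ has rank $r$ and the following hold.
\begin{enumerate}
\item If $W$ is diagonal with $w_{j_t}\le W_{tt}\le2w_{j_t}$ for all $t$, then $(A_JW^{-1},V_J^*W^{-1})$ is a valid guess.
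\item $\sum_j\min_x\|A_j-A_Jx\|\le(k+1)C^*+kd\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the vectors $V_j^*/w_j$, choose $r$ which span a parallelepiped of largest $r$-dimensional volume. They form a basis of the column span of $V^*$. By Cramer's rule and maximality,
$$V_j^*=\sum_{t=1}^rc_{jt}\frac{w_j}{w_{j_t}}V_{j_t}^*\qquad\text{with all }|c_{jt}|\le1.$$
For the first statement, $Z(U^*)_t=E_{j_t}/W_{tt}$ has norm at most $1$, and we take $y_j^*$ to have coordinates $c_{jt}w_jW_{tt}/w_{j_t}$. For the second,
$$\Big\|A_j-\sum_tc_{jt}\frac{w_j}{w_{j_t}}A_{j_t}\Big\|=\Big\|E_j-\sum_tc_{jt}\frac{w_j}{w_{j_t}}E_{j_t}\Big\|\le\|E_j\|+kw_j,$$
and we sum over $j$.
\end{proof}

\subsection{Refinement Algorithm and Analysis}\label{sub:refine}

Let $R$ be a $(q,D)$-regularizer. Given a guess $(P,B)$, define
$$h_j(y)=\|A_j-Py\|+\|y\|_1,\qquad\nu(y)=\|Py\|+\|y\|_1,\qquad\Phi(U)=\sum_{t=1}^rR(Z(U)_t).$$
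Note that $\nu$ is a norm on $\R^r$. Algorithm \ref{alg:refine} turns a valid guess into a solution which is nearly as good as the reference solution.

\begin{algorithm}
\caption{Refining a guess. We compute crude coefficients for all columns, sample columns in proportion to their crude error, and try all corrections to the sampled coefficients from a net. All convex programs are solved deterministically.}
\label{alg:refine}
\begin{algorithmic}
\Require $A\in\R^{n\times d}$, a guess $(P,B)$, $\tau>0$, $\eps\in(0,1)$
\Ensure A solution $(U,V)$, or nothing if $\calK$ or $\calY$ is empty
\Procedure{Refine}{$A,P,B,\tau,\eps$}
\State $\delta\gets1/\lceil25k/\eps\rceil$ and $T\gets\lceil kD(8k/\delta)^q\rceil$
\For{$j\in[d]$}
  \State $\bar y_j\gets\argmin_{y\in\calY}h_j(y)$ and $\rho_j\gets h_j(\bar y_j)+\tau$
\EndFor
\State $\calN\gets$ the net of Lemma \ref{lem:net} for $\nu$ and $\delta$
\State Sample $i_1,\ldots,i_T\in[d]$ independently, choosing $j$ with probability proportional to $\rho_j$
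\For{$(x_1,\ldots,x_T)\in\calN^T$}
  \State $U\gets$ a minimizer over $\calK$, up to additive error $\delta/(2T)$, of
  \State \qquad$\displaystyle\frac1T\sum_{s=1}^T\frac{\|A_{i_s}-UB(\bar y_{i_s}+\rho_{i_s}x_s)\|}{\rho_{i_s}}+\frac\delta{kD}\Phi(U)$
  \State $V_j\gets\argmin_{v\in\calV}\|A_j-Uv\|$ for all $j\in[d]$
\EndFor
\State \Return the pair $(U,V)$ of least cost
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness of Algorithm \ref{alg:refine}]\label{thm:refine}
If $(P,B)$ is valid, then the output of Algorithm \ref{alg:refine} satisfies
$$\E\,\cost(U,V)\le C^*+\eps(C^*+d\tau).$$
\end{theorem}

\begin{proof}
For $U\in\calK$ and $y\in\R^r$, let
$$c_j(U,y)=\|A_j-UBy\|=\|A_j-Py+Z(U)y\|.$$
Define the seminorm $|U|=\max_t\|UB_t\|$, so that $|U-U'|=\max_t\|Z(U)_t-Z(U')_t\|$. For $U\in\calK$ we have $\|Z(U)y\|\le\|y\|_1$. Hence, by the triangle inequality, for all $U,U'\in\calK$ and $y,y'\in\R^r$,
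\begin{align}
c_j(U,y)\le h_j(y)&\le c_j(U,y)+2\|y\|_1,\label{eq:sandwich}\\
|c_j(U,y)-c_j(U,y')|&\le\nu(y-y'),\label{eq:lipy}\\
|c_j(U,y)-c_j(U',y)|&\le\|y\|_1\,|U-U'|.\label{eq:lipU}
\end{align}
We first show that the sampling weights are small, and that good coefficients lie near the crude ones.

\begin{claim}\label{claim:local}
For each $j$ we have $\rho_j\le5kw_j$. Moreover, there is $\tilde y_j\in\calY$ with $c_j(U^*,\tilde y_j)\le\|E_j\|$ and $\nu(\tilde y_j-\bar y_j)\le6k\rho_j$.
\end{claim}

\begin{proof}
The vector $y_j^*$ lies in $\calY$, and it satisfies $c_j(U^*,y_j^*)=\|E_j\|$ and $\|y_j^*\|_1\le2kw_j$. By \eqref{eq:sandwich},
$$h_j(\bar y_j)\le h_j(y_j^*)\le\|E_j\|+4kw_j,$$
so $\rho_j\le(4k+1)w_j\le5kw_j$. For the second statement there are two cases.
\begin{itemize}
\item If $h_j(\bar y_j)\le\|E_j\|$, take $\tilde y_j=\bar y_j$. Then $c_j(U^*,\tilde y_j)\le\|E_j\|$ by \eqref{eq:sandwich}.
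\item Otherwise $w_j<\rho_j$, and we take $\tilde y_j=y_j^*$. By the triangle inequality,
$$\nu(y_j^*-\bar y_j)\le h_j(y_j^*)+h_j(\bar y_j)\le(4k+1)w_j+\rho_j\le6k\rho_j.$$
\end{itemize}
This proves the claim.
\end{proof}

For each $j\in[d]$, fix $x^{(j)}\in\calN$ within $\nu$-distance $\delta$ of $(\tilde y_j-\bar y_j)/\rho_j$, and let $\hat y_j=\bar y_j+\rho_jx^{(j)}$. These choices do not depend on the sample. We have
\begin{equation}\label{eq:rounded}
\nu(\hat y_j-\tilde y_j)\le\delta\rho_j\qquad\text{and}\qquad\|\hat y_j\|_1\le\|\bar y_j\|_1+\rho_j\nu(x^{(j)})\le(1+6k+\delta)\rho_j\le8k\rho_j.
\end{equation}
Let $\rho=\sum_j\rho_j$, $\mu_j=\rho_j/\rho$ and $f_j(U)=c_j(U,\hat y_j)/\rho_j$. Each $f_j$ is convex, and it is $8k$-Lipschitz by \eqref{eq:lipU} and \eqref{eq:rounded}. The function $\Phi$ takes values in $[0,kD]$ on $\calK$. Since $Z$ is affine, Definition \ref{def:reg} gives
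$$\frac{\Phi(U)+\Phi(U')}2-\Phi\Big(\frac{U+U'}2\Big)\ge\sum_t\|Z(U)_t-Z(U')_t\|^q\ge|U-U'|^q.$$
Thus Lemma \ref{lem:stable} applies with $M=kD$ and $L=8k$.

For a sample $S$, consider the iteration in which $x_s=x^{(i_s)}$ for all $s$, and let $(U_S,V_S)$ be the pair that it computes. The objective in that iteration is exactly $g_S$. Therefore
\begin{align*}
\E\,\cost(U_S,V_S)&\le\E\sum_jc_j(U_S,\tilde y_j)\\
&\le\rho\,\E F(U_S)+\delta\rho\\
&\le\rho F(U^*)+4\delta\rho\\
&\le\sum_jc_j(U^*,\tilde y_j)+5\delta\rho\\
&\le C^*+25k\delta\,(C^*+d\tau).
\end{align*}
The first inequality holds because $B\tilde y_j\in\calV$ and $V_S$ is the best right factor for $U_S$. The second and fourth use \eqref{eq:lipy}, \eqref{eq:rounded} and the identity $\rho F(U)=\sum_jc_j(U,\hat y_j)$. The third is Lemma \ref{lem:stable}, and the last is Claim \ref{claim:local}. Since $25k\delta\le\eps$ and the algorithm returns its best pair, the theorem follows.
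\end{proof}

\begin{remark}
The rounded vectors $\hat y_j$ need not lie in $\calY$. They only define the losses used to fit $U$, and the right factor which is returned is always feasible.
\end{remark}

\subsection{Enumerating the Guesses and Bounding the Running Time}

We now work in the unconstrained setting. The full scheme is Algorithm \ref{alg:main}.

\begin{algorithm}
\caption{The approximation scheme. The best set of $k$ columns gives the scale of $\OPT$. We then try all anchor columns, together with their errors up to a factor of $2$.}
\label{alg:main}
\begin{algorithmic}
\Require $A\in\R^{n\times d}$, $k\in[d]$, $\eps\in(0,1)$
\Ensure $U\in\R^{n\times k}$, $V\in\R^{k\times d}$
\Procedure{AnchorAndRefine}{$A,k,\eps$}
\State $\Lambda\gets\min_{|J|=k}\sum_j\min_x\|A_j-A_Jx\|$
\State If $\Lambda=0$, return the factorization which attains it.
\State $\tau\gets\Lambda/((k+1)d)$
\State $\Omega\gets\{2^i\tau:i=0,1,\ldots,\lceil\log_2((k+1)d+1)\rceil\}$
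\For{$r\in[k]$, $J\in[d]^r$, and diagonal $W\in\R^{r\times r}$ with diagonal entries in $\Omega$}
  \State $G\gets$ the first $r$ columns of the $k\times k$ identity matrix
  \State Run \Call{Refine}{$A,A_JW^{-1},GW^{-1},\tau,\eps/40$}
\EndFor
\State \Return the pair of least cost
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $(U^*,V^*)$ be optimal. We may assume $V^*\ne0$, since a zero product can also be obtained with $U^*=0$. Applying the second part of Lemma \ref{lem:anchors} with a floor tending to $0$ gives $\OPT\le\Lambda\le(k+1)\OPT$. If $\Lambda=0$ we are done. Otherwise, for the $\tau$ of Algorithm \ref{alg:main}, we have $d\tau\le\OPT$ and
$$\tau\le w_j\le\Lambda+\tau=((k+1)d+1)\tau.$$
Hence each interval $[w_j,2w_j]$ meets $\Omega$.

Take $J$ from Lemma \ref{lem:anchors}, and a matrix $W$ with diagonal entries in $\Omega$ which satisfies the hypothesis of its first part. Since $V_J^*$ has full column rank, there is an invertible $M\in\R^{k\times k}$ with $MV_J^*=G$. Then $(A_JW^{-1},GW^{-1})$ is valid for the optimal solution $(U^*M^{-1},MV^*)$. By Theorem \ref{thm:refine}, the nonnegative random variable $\cost(U,V)-\OPT$ has expectation at most $(\eps/40)\cdot2\,\OPT$. By Markov's inequality, it is at most $\eps\,\OPT$ with probability at least $0.95$.

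There are at most $k(d|\Omega|)^k=d^{O(k)}$ guesses. Each one uses $\poly(k)+O(d\,|\calN|^T)$ convex programs, and
\begin{equation}\label{eq:count}
\log|\calN|^T=O\big(kT\log(2k/\eps)\big),\qquad T\le kD\cdot\big(O(k^2/\eps)\big)^q.
\end{equation}
This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emd}]
By Lemma \ref{lem:reg}, we can take $q=2$ and $D=O(\log n)$. Then \eqref{eq:count} gives $T=O(k^5\eps^{-2}\log n)$ and $|\calN|^T=n^{O(k^6\eps^{-2}\log(2k/\eps))}$. It remains to implement each step in polynomial time.

By \eqref{eq:emd}, computing $\Lambda$, the $\bar y_j$, the net, and the $V_j$ takes only linear programs with rational data of polynomial bit length. We solve these exactly. The sampling probabilities are rational, and rejection sampling draws from them in polynomial time, except with total probability $0.01$.

To fit $U$, we use the variables $\xi_1,\ldots,\xi_r$ of Lemma \ref{lem:reg}, subject to
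$$\|\xi_t\|_1\le1\quad\text{and}\quad H\xi_t=P_t-UB_t\quad\text{for all }t,\qquad\text{for some }U\in\calU.$$
Since $\calU$ is a polyhedron, the feasible $\xi$ form a rational polytope, over which we can optimize by linear programming. In the objective, replace $\Phi(U)$ by $\sum_t\psi(\xi_t)$, and replace $A_j-UBy$ by $A_j-Py+\sum_ty_tH\xi_t$. The result is a convex function of $\xi$. It can be evaluated to any precision in polynomial time, and its Lipschitz constant on the polytope has polynomial bit length. The ellipsoid method \cite{gls88}, run in the affine hull of the polytope, thus finds a feasible rational point within $\delta/(2T)$ of the minimum in polynomial time. One more linear program recovers a corresponding $U$. The two programs have the same minimum, and $\Phi(U)\le\sum_t\psi(\xi_t)$. Hence $U$ is accurate enough for Algorithm \ref{alg:refine}.
\end{proof}

\section{Nonnegative Factorization in the EMD}\label{sec:nmf}

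In the stochastic setting we cannot replace $V_J^*$ by a standard basis. We instead round $V^*$ to a grid and enumerate $V_J^*$.

\begin{proof}[Proof of Theorem \ref{thm:nmf}]
Place the point $0$ at distance $1$ from every bin. Routing mass through $0$ never helps, so $\|x-y\|_{\EMD}$ is the usual EMD for probability vectors $x$ and $y$, and it is at most $1$. Every probability vector also has norm at most $1$.

Let $\tau=1/\lceil60/\eta\rceil$ and $K=k/\tau$. Take an optimal stochastic pair. Round each entry of its right factor up or down to a multiple of $1/K$, in such a way that each column still sums to $1$. Each column moves by at most $k/K=\tau$ in $\ell_1$. Since the columns of the left factor have norm at most $1$, the resulting stochastic pair $(U^*,V^*)$ has cost $C^*\le\OPT_++d\tau$. We use it as the reference solution. Note that $\tau\le w_j\le2$ for all $j$.

We run $\textsc{Refine}(A,A_JW^{-1},GW^{-1},\tau,\eps/20)$ in the stochastic setting for
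\begin{itemize}
\item all $r\in[k]$ and $J\in[d]^r$,
\item all stochastic $G\in\R^{k\times r}$ whose entries are multiples of $1/K$, and
\item all diagonal $W$ whose diagonal entries have the form $2^i\tau\le4$ for an integer $i\ge0$,
\end{itemize}
and we return the best pair. There are $d^{O(k)}(2k/\eta)^{O(k^2)}$ guesses, and each is handled as in the proof of Theorem \ref{thm:emd}. By Lemma \ref{lem:anchors}, one of them is valid. By Theorem \ref{thm:refine}, the output is a stochastic pair with
$$\E\big[\cost(U,V)-\OPT_+\big]\le d\tau+\frac\eps{20}(\OPT_++2d\tau)\le\frac{\eps\,\OPT_++\eta d}{20}.$$
The variable on the left is nonnegative, so Markov's inequality completes the proof.
\end{proof}

\newpage
\appendix
\section{Hardness for Rank-One Approximation in the EMD}\label{app:hard}

In this appendix $\|\cdot\|$ is the EMD norm. We use the easy direction of its duality, which is immediate from \eqref{eq:emd}: if $f(0)=0$ and $f$ is $1$-Lipschitz, then
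\begin{equation}\label{eq:dual}
\|x\|\ge\sum_af(a)x_a.
\end{equation}

\subsection{Background: Multicolored Clique}

\begin{problem}[Multicolored Clique]
Given a $t$-partite graph on $X=X_1\cup\cdots\cup X_t$, decide whether it has a clique with one vertex in each $X_i$.
\end{problem}

This problem is $\mathrm{W}[1]$-hard with parameter $t$. Under ETH, it has no algorithm with running time $g(t)|X|^{o(t)}$ for any computable $g$ \cite{chkx06,cygan15}. We may assume $t\ge3$.

\subsection{The Reduction}

A \emph{block} is a pair of distinct colors in $[t]$, and each edge belongs to the block formed by the colors of its endpoints. Set
$$b=\binom t2,\qquad\gamma=\frac1{10^5b^2},\qquad\pi=\Big(1-\frac1t\Big)^t\ge\frac14.$$
Let $L$ be the least power of $2$ which is at least $\max(|X|,400b/\gamma^3)$. Using the Hadamard code, give each vertex $x$ a word $\calC(x)\in\{1,2\}^L$, so that the words of distinct vertices differ in exactly $L/2$ positions.

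\paragraph{Columns.}
The columns are indexed by pairs $j=(\ell,\beta)\in[L]\times[t]^t$, so $d=Lt^t$. Column $j$ \emph{bans} the vertex $x\in X_i$ if $\calC(x)_\ell=\beta_i$. It bans an edge if it bans one of its endpoints.

\paragraph{Points and Distances.}
Besides $0$, there is a point for each edge $e$ of the graph, and a \emph{sink} $\sigma_{j,I}$ for each column $j$ and block $I$. Let $\dist(0,e)=1$ and $\dist(0,\sigma_{j,I})=1+\gamma$. Let $\dist(e,\sigma_{j,I})=1$ if $e$ belongs to $I$ and is not banned by $j$. All other pairs of distinct points are at distance $2$. This is a metric, because all nonzero distances lie in $[1,2]$.

\paragraph{The Matrix.}
Let $A_j=\sum_I\be_{\sigma_{j,I}}$, so that $\|A_j\|\le b(1+\gamma)$. For $z\in\R^n$, define
$$\gain_j(z)=b(1+\gamma)-\|A_j-z\|.$$
A rank-one matrix $uv^T$ has cost $d\,(b(1+\gamma)-\Gamma)$, where $\Gamma=\frac1d\sum_j\gain_j(v_ju)$ is its \emph{average gain}.

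\begin{lemma}[Completeness]\label{lem:complete}
If there is a multicolored clique, then some $uv^T$ has average gain at least $\gamma\pi b$.
\end{lemma}

\begin{proof}
Let $u$ be the indicator vector of the $b$ edges of the clique. For each $\ell$, a $\pi$ fraction of the vectors $\beta$ ban no vertex of the clique. For these columns take $v_j=1$. Matching each sink with the clique edge in its block shows that $\|A_j-u\|\le b$, which is a gain of at least $\gamma b$. For the other columns take $v_j=0$, which has nonnegative gain.
\end{proof}

\subsection{Soundness}

For a column $j$, let $S_j$ be the set of its sinks. Let $G_{j,I}$ be the set of edges in block $I$ which it does not ban, and let $O_j$ be the set of all remaining points other than $0$. In particular, $O_j$ contains every edge banned by $j$. For a set $Y$ of points, write $|z|(Y)=\sum_{a\in Y}|z_a|$.

\begin{lemma}[Gain of a Single Column]\label{lem:gain}
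For every $z\in\R^n$,
$$\gain_j(z)\le\gamma\sum_I\min\big(1,|z|(G_{j,I})\big)+2|z|(S_j)-\frac12|z|(O_j).$$
Moreover, if $\gain_j(z)>0$, then $\|z\|_1\le6b$.
\end{lemma}

\begin{proof}
Define $f(0)=0$ and $f(a)=-\frac12\mathrm{sign}(z_a)$ for $a\in O_j$. If $|z|(G_{j,I})<1$, let $f=\gamma$ on $G_{j,I}$ and $f(\sigma_{j,I})=1+\gamma$. Otherwise, let $f=0$ on $G_{j,I}$ and $f(\sigma_{j,I})=1$.

Outside $S_j$, all values of $f$ lie in $[-\frac12,\frac12]$, so any two of them differ by at most $1$. The value $f(\sigma_{j,I})$ differs from $f(0)$ by at most $1+\gamma$, from the values on $G_{j,I}$ by exactly $1$, and from every other value by at most $2$. Hence $f$ is $1$-Lipschitz, and \eqref{eq:dual} gives
$$\gain_j(z)\le\sum_I\big(1+\gamma-f(\sigma_{j,I})\big)+\sum_af(a)z_a.$$
The term for $I$ in the first sum, together with the points of $G_{j,I}$ in the second, contributes at most $\gamma\min(1,|z|(G_{j,I}))$. The points of $S_j$ contribute at most $2|z|(S_j)$, and those of $O_j$ contribute $-\frac12|z|(O_j)$.

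For the last statement, \eqref{eq:dual} with $f(a)=\frac12\mathrm{sign}(z_a)$ gives $\|z\|_1\le2\|z\|$. If the gain is positive, then $\|z\|\le\|A_j\|+\|A_j-z\|\le2b(1+\gamma)\le3b$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If there is no multicolored clique, then every $uv^T$ has average gain at most $\gamma(\pi b-\frac1{100})$.
\end{lemma}

\begin{proof}
We may assume $\|u\|_1=1$, so that $\mu=|u|$ is a probability measure on the points. Call a block $I$ \emph{active} if its edges have total mass $\mu(I)\ge80\gamma$, and let $m$ be the number of active blocks. Call a column $j$ \emph{exceptional} if $\mu(S_j)>\gamma^2$, and \emph{passing} if the edges that it bans have total mass less than $4\gamma$.

The sets $S_j$ are disjoint. Hence there are at most $\gamma^{-2}$ exceptional columns, and each has gain at most $2b$. Now suppose that $j$ is not exceptional and has positive gain. By Lemma \ref{lem:gain}, $|v_j|\le6b$ and
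$$0<\gain_j(v_ju)\le|v_j|\Big(\gamma+2\gamma^2-\frac12\mu(O_j)\Big).$$
Thus $\mu(O_j)<4\gamma$, and $j$ is passing. Using Lemma \ref{lem:gain} again,
$$\gain_j(v_ju)\le\gamma\sum_I\min\big(1,6b\,\mu(I)\big)+12b\gamma^2\le\gamma\big(m+480b^2\gamma+12b\gamma\big)\le\gamma\Big(m+\frac1{200}\Big).$$
Let $\varphi$ be the fraction of columns which are passing. Since $d\ge400b/\gamma^3$, the average gain is at most
\begin{equation}\label{eq:avggain}
\gamma m\varphi+\frac\gamma{200}+\frac{2b}{\gamma^2d}\le\gamma\Big(m\varphi+\frac1{100}\Big).
\end{equation}

\begin{claim}\label{claim:pass}
$m\varphi\le\pi(b-\frac1{10})$.
\end{claim}

\begin{proof}
Call $c\in\{1,2\}$ \emph{heavy} for $(\ell,i)$ if the edges having an endpoint $x\in X_i$ with $\calC(x)_\ell=c$ have total mass at least $4\gamma$. Let $n_{\ell,i}$ be the number of heavy symbols. If $\beta_i$ is heavy for $(\ell,i)$, then $(\ell,\beta)$ is not passing. Hence
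\begin{equation}\label{eq:phi}
\varphi\le\frac1L\sum_{\ell=1}^L\prod_{i=1}^t\Big(1-\frac{n_{\ell,i}}t\Big).
\end{equation}
If color $i$ belongs to an active block, then $n_{\ell,i}\ge1$ for every $\ell$.

First suppose that $m<b$. Let $h$ be the number of colors which belong to active blocks, so that $\varphi\le(1-1/t)^h$. If $h=t$, then $m\varphi\le\pi(b-1)$. If $h<t$, then $m\varphi\le\binom h2(1-1/t)^h$. This expression vanishes for $h\le1$. For $2\le h<t$, increasing $h$ by one multiplies it by $\frac{h+1}{h-1}\cdot\frac{t-1}t\ge1$. It is therefore at most its value at $h=t-1$, which is $\pi(b-t/2)\le\pi(b-1)$.

Now suppose that $m=b$. Call a position $\ell$ \emph{split} if $n_{\ell,i}=2$ for some $i$. We show that at least $L/10$ positions are split. Suppose not. At an unsplit position $\ell$, each color $i$ has a unique heavy symbol $\chi_i(\ell)$. Say that $x\in X_i$ \emph{disagrees} at $\ell$ if $\calC(x)_\ell\ne\chi_i(\ell)$. In any block $I$, the edges with an endpoint that disagrees at $\ell$ have mass less than $8\gamma\le\mu(I)/10$. By averaging, $I$ contains an edge $e_I$ both of whose endpoints disagree in at most $L/10$ unsplit positions. If $x,x'\in X_i$ are endpoints of two of these chosen edges, then their words differ in at most $3L/10<L/2$ positions, and so $x=x'$. The edges $e_I$ thus form a multicolored clique, which is a contradiction.

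At a split position, the product in \eqref{eq:phi} is at most $\pi\frac{t-2}{t-1}\le\pi(1-\frac1t)$. At any other position, it is at most $\pi$. Hence
$$m\varphi\le\pi b\Big(1-\frac1{10t}\Big)=\pi\Big(b-\frac{t-1}{20}\Big)\le\pi\Big(b-\frac1{10}\Big),$$
where the last inequality uses $t\ge3$.
\end{proof}

By \eqref{eq:avggain}, Claim \ref{claim:pass} and $\pi\ge\frac14$, the average gain is at most $\gamma(\pi b-\frac1{40}+\frac1{100})\le\gamma(\pi b-\frac1{100})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $C_0=d\,(b(1+\gamma)-\gamma\pi b)$, which is at most $2bd$. By Lemmas \ref{lem:complete} and \ref{lem:sound}, $\OPT\le C_0$ if there is a multicolored clique, and $\OPT\ge C_0+d\gamma/100$ otherwise. For $\eps=\gamma/(400b)$ we have $(1+\eps)C_0\le C_0+d\gamma/200$. Therefore the cost of a $(1+\eps)$-approximation, which can be computed by linear programming, decides the instance.

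Here $1/\eps=\Theta(t^6)$. We have $n+d\le g(t)|X|^2$ for a computable $g$, and the instance can be built in time polynomial in this bound. The two running times in the theorem would thus solve Multicolored Clique in time $g'(t)\poly(|X|)$ and $g'(t)|X|^{o(t)}$ respectively, for a computable $g'$.
\end{proof}

\section{Query Lower Bound for Black-Box Norms}\label{app:oracle}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Let $A$ be twice the $n\times n$ identity matrix, and let $C=4/\eps$, so that $n\ge16C^2$. Let $\mathcal B_1$ and $\mathcal B_2$ be the unit balls of $\ell_1^n$ and $\ell_2^n$. For $s\in\{-1,1\}^n$, define
$$K_0=\mathrm{conv}\Big(\mathcal B_1\cup\frac C{\sqrt n}\mathcal B_2\Big),\qquad K_s=\big\{\phi\in K_0:|\langle\phi,2\be_j-s_js\rangle|\le1\ \ \forall j\in[n]\big\}.$$
These are symmetric convex bodies, so $\|x\|_{(0)}=\max_{\phi\in K_0}\langle\phi,x\rangle$ and $\|x\|_{(s)}=\max_{\phi\in K_s}\langle\phi,x\rangle$ are norms. Under $\|\cdot\|_{(s)}$, the rank-one matrix $ss^T$ has cost at most $n$. We choose $s$ uniformly at random.

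\begin{claim}\label{claim:hidden}
Each fixed $\phi\in K_0$ lies in $K_s$ with probability at least $1-2e^{-\eps^2n/128}$.
\end{claim}

\begin{proof}
Write $\phi$ as a convex combination of $\phi_1\in\mathcal B_1$ and $Cz/\sqrt n$ with $z\in\mathcal B_2$. The vector $2\be_j-s_js$ has entries $\pm1$, so $\phi_1$ satisfies all the constraints of $K_s$. The vector $Cz/\sqrt n$ satisfies them if $2+|\langle z,s\rangle|\le\sqrt n/C$, and hence if $|\langle z,s\rangle|\le\sqrt n/(2C)$. By Hoeffding's inequality, this fails with probability at most $2e^{-n/(8C^2)}$.
\end{proof}

By averaging, we may fix the random bits of the algorithm so that it succeeds with probability at least $1/2$ over $s$. Run it with the answers given by $\|\cdot\|_{(0)}$. This determines at most $Q$ queries and an output $uv^T$, where we may assume $\|u\|_2=1$. For each query $x$, fix $\phi_x\in K_0$ with $\langle\phi_x,x\rangle=\|x\|_{(0)}$. For each $j\in[n]$, let
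$$\phi^{(j)}=\frac{\be_j-u_ju}{1+|u_j|\sqrt n/C}.$$
This is a convex combination of $\be_j$ and $\pm Cu/\sqrt n$, so it lies in $K_0$. It is also orthogonal to $u$.

Suppose that all of these vectors lie in $K_s$. Then the algorithm receives the same answers under $\|\cdot\|_{(s)}$, and so it returns $uv^T$. The cost of this output is at least
$$\sum_j\langle\phi^{(j)},2\be_j-v_ju\rangle=\sum_j\frac{2(1-u_j^2)}{1+|u_j|\sqrt n/C}\ge2\sum_j\Big(1-u_j^2-\frac{|u_j|\sqrt n}C\Big)\ge2n-2-\frac{2n}C>(2-\eps)n,$$
so the algorithm fails. By Claim \ref{claim:hidden} and a union bound, $\frac12\le2(Q+n)e^{-\eps^2n/128}$, as required.
\end{proof}

\end{document}
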